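\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hm}{\mathbb{H}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\der}{\mathrm{d}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Fo}{\mathcal{F}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}

\title[Casimir repulsion for isotropic atoms]{Casimir repulsion for isotropic atoms and dielectric balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the electromagnetic Casimir force between non-magnetic objects in vacuum that are separated by a plane. We prove that an isotropic atom, or a dielectric ball, can be repelled by a solid of revolution made of any given isotropic dielectric, at any given temperature. In fact, up to a positive factor and an arbitrarily small error, the force can be any prescribed function of the distance on a compact interval.

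For a small constant susceptibility $\chi$ we show that the largest repulsive force, over all shapes, on an isotropic atom at distance $d$ has the exact order $\chi^8d^{-5}$. The known upper bound, which is linear in $\chi$, is therefore not attained.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview.}
Vacuum fluctuations of the electromagnetic field produce forces between neutral objects \cite{CP}. Such a force is called repulsive if the objects lie on opposite sides of a plane and are pushed away from it. For non-magnetic objects in vacuum this is hard to achieve. Mirror images always attract \cite{KK06}, and there are no stable equilibria \cite{RKE}.

Levin, McCauley, Rodriguez, Reid and Johnson \cite{Levin} found that an elongated particle can nevertheless be repelled by a metal plate with a hole. The effect was then established for atoms near apertures, half-planes and wedges \cite{EZ,Milton11}, and near dilute anisotropic media \cite{SS,MPS}. These examples rely on the anisotropy of the small object. For the half-plane, for instance, the transverse polarizability has to be less than a quarter of the longitudinal one \cite{Milton12}. Anisotropy of the atom is described as necessary for repulsion in \cite{Milton11,Milton15}. This would exclude every atom with a spherically symmetric ground state.

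Venkataram, Molesky, Chao and Rodriguez \cite{VMCR} derived an upper bound for the force exerted on an atom by an arbitrary body in a half-space. They observed that no known geometry repels an isotropic atom, although their bound does not forbid it, and they suggested that suitable shapes might come close to the bound. This leaves two questions. \emph{Can an isotropic atom be repelled? Can the upper bound be approached?} A numerical search for repelling shapes has since been reported in \cite{KCB}, but we know of no proof that decides either question.

In this paper we answer the first question affirmatively, for atoms and also for balls of finite size. The repelling body can be made of any homogeneous isotropic dielectric. More generally, we show that the dependence of the force on the distance can be prescribed approximately on any compact interval. We answer the second question negatively for weak dielectrics, by finding the true order of the optimal repulsion.

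The mechanism is that a thin sheet of an isotropic material is more easily polarized along the sheet than across it. The force between an isotropic atom and an anisotropic particle is not central, as can be read off from the formula of Craig and Power \cite{CraigPower}. Non-central forces were used to obtain repulsion of anisotropic atoms in \cite{SS,MPS}. We use them for a sheet that is tilted and seen from the atom at a grazing angle. The polarization tensor of a thin layer is known from conductivity problems \cite{BFV}, and our computation for laminates is an instance of small amplitude homogenization \cite{Tartar}. We prove the versions that we need. The passage from single Taylor coefficients to arbitrary functions by rescaling is similar to an argument in \cite{DSV}.

\subsection{Setting and main results.}
Let $e=(0,0,1)$ and $\Hm=\{x\in\R^3\mid x_3<0\}$. At imaginary frequency $\mathrm{i}\kappa$, $\kappa\geq0$, a polarization density $V$ generates the electric field $-\Gamma_\kappa V$. Here $\Gamma_\kappa$ is the Fourier multiplier on $L^2(\R^3;\R^3)$ with symbol
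\begin{equation}\label{eq:symbol}
\widehat\Gamma_\kappa(\xi)=\frac{\kappa^2I+\xi\xi^t}{\kappa^2+|\xi|^2}.
\end{equation}
Its convolution kernel away from the origin is denoted by $\Gamma_\kappa(y)$.

A material is described by its susceptibility $\chi(\kappa)=\varepsilon(\mathrm{i}\kappa)-1$. We call it a \emph{dielectric} if $\chi$ is positive, bounded and continuous on $[0,\infty)$. The scattering operator of a bounded measurable set $B$ filled with this material is
\[
T_B=(\chi(\kappa)^{-1}+\Gamma_B)^{-1},\qquad \Gamma_B=1_B\Gamma_\kappa1_B,
\]
acting on $L^2(B)$. Since $0\leq\Gamma_\kappa\leq1$, we have $0\leq T_B\leq\chi(\kappa)$.

The body $B$ that we design will satisfy $\overline B\subset\Hm$. The other object, which we call the \emph{probe}, is given. It is described by a measure $\mu$ and operators $S_\kappa\geq0$ on $L^2(\mu)$, and is of one of two kinds.
\begin{enumerate}
\item A \emph{dielectric body} is a bounded set $A\subset\{x_3\geq0\}$ of positive measure, filled with a dielectric that may differ from that of $B$. Then $\mu$ is Lebesgue measure on $A$ and $S_\kappa=T_A$.
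\item An \emph{atom} has $\mu=\delta_0$ and $S_\kappa=\alpha(\kappa)$, a bounded continuous function with values in the positive semidefinite $3\times3$ matrices. It is \emph{isotropic} if $\alpha(\kappa)$ is scalar and $\alpha(0)>0$.
\end{enumerate}
We raise the probe by $z\geq0$. Define $U_z:L^2(\mu)\to L^2(B)$ and $X(\kappa,z)$ by
\[
(U_z\phi)(y)=\int\Gamma_\kappa(y-ze-x)\phi(x)\,\der\mu(x),\qquad X=S_\kappa^{1/2}U_z^*T_BU_zS_\kappa^{1/2}.
\]
Put $\Xi=\log\det(1-X)$ for a dielectric body and $\Xi=-\tr X$ for an atom. The interaction (free) energy and the force at temperature $\tau\geq0$ are
\begin{equation}\label{eq:energy}
\En_B(z)=\int\Xi(\kappa,z)\,\der\lambda_\tau(\kappa),\qquad \Fo_B(z)=-\En_B'(z),
\end{equation}
where $\der\lambda_0=\der\kappa/2\pi$ on $[0,\infty)$, and $\lambda_\tau=\frac\tau2\delta_0+\tau\sum_{j\geq1}\delta_{2\pi j\tau}$ for $\tau>0$. These are the standard scattering formulas \cite{KK06,KK08,Rahi,VMCR}, and we take them as the definition. They include retardation and all multiple scattering. \emph{Repulsion means $\Fo_B>0$.}

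The static polarizability of the probe is the matrix $a\geq 0$ given by $b\cdot ab'=\langle b,S_0b'\rangle_{L^2(\mu)}$ for constant vectors $b,b'$. Let $a_\parallel=\frac12(a_{11}+a_{22})$ and $a_\perp=a_{33}$. Our only condition on the probe is
\begin{equation}\label{eq:nondeg}
a_\perp\neq\tfrac54a_\parallel\quad\text{if }\tau=0,\qquad\qquad a_\perp\neq2a_\parallel\quad\text{if }\tau>0.
\end{equation}
It holds whenever $a$ is a positive scalar. Every dielectric body satisfies it after a rotation that aligns the axis of least polarizability with $e$.

\begin{theorem}\label{thm:universal}
Fix a dielectric $\chi$, a temperature $\tau\geq0$ and a probe satisfying \eqref{eq:nondeg}. Let $L>0$, $m\in\mathbb N_0$, $f\in C^m([0,L])$ and $\epsilon>0$. Then there are a number $t>0$ and a smoothly bounded solid of revolution $B$ about the $x_3$-axis, with $\overline B\subset\Hm$ diffeomorphic to a closed ball, such that
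\[
\|t^{-1}\Fo_B-f\|_{C^m([0,L])}<\epsilon.
\]
\end{theorem}

Taking $f=1$, or an oscillating $f$, gives the answer to the first question.

\begin{corollary}
Let the probe be an isotropic atom or a dielectric ball centred on the $x_3$-axis. For every dielectric, every temperature and every $L>0$ there is a body $B$ as above that repels the probe at all heights $z\in[0,L]$. There are also such bodies for which the force changes sign in $[0,L]$ more than any given number of times.
\end{corollary}

In this situation the force has no horizontal component, by symmetry. One cannot take $L=\infty$, because the energy is negative and tends to zero at infinity, as noted in \cite{VMCR}.

Our second theorem concerns the size of the effect. Let $\tau=0$, let $\chi>0$ be independent of the frequency, and let the probe be an isotropic atom with constant polarizability $\alpha>0$. This is the dispersionless model of \cite{VMCR}. For $d>0$ put
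\[
\Fo^*(\chi,d)=\sup\bigl\{\Fo_B(0)\mid B\subset\{x_3\leq-d\}\text{ bounded and measurable}\bigr\}.
\]

\begin{theorem}\label{thm:order}
There are absolute constants $c,C,\chi_0>0$ such that for $0<\chi\leq\chi_0$ and $d>0$,
\[
c\,\frac{\alpha\chi^8}{d^5}\leq\Fo^*(\chi,d)\leq C\,\frac{\alpha\chi^8}{d^5}.
\]
Moreover, if a competing body of positive measure lies in the cone $\{x_3\leq-C\chi|x|\}$, then it attracts the atom.
\end{theorem}

The upper bound of \cite{VMCR} is asymptotic to a positive multiple of $\alpha\chi d^{-5}$, see Remark \ref{rem:bound}. For small $\chi$ it therefore exceeds the optimum by a factor of order $\chi^{-7}$.

Finally, we call $\chi$ a \emph{metal} if it is positive and continuous on $(0,\infty)$, tends to infinity as $\kappa\to0$, and satisfies $\chi(\kappa)\leq C(1+\kappa^{-2})$. This includes the Drude and plasma models.

\begin{theorem}\label{thm:metal}
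At $\tau=0$ the approximation in Theorem \ref{thm:universal} also holds when $\chi$ is a metal, with $B$ a finite union of disjoint spheroids that is invariant under the rotation by $\pi$ about the $x_3$-axis.
\end{theorem}

The factor $t$ produced by our proofs is small. We do not determine the optimal repulsion for large $\chi$, and we do not know whether the ratios excluded in \eqref{eq:nondeg} are true exceptions.

\subsection{Notation and conventions.}
We use Heaviside--Lorentz units, with Planck's constant $\hbar$, Boltzmann's constant and the speed of light equal to one. Spaces $L^2$ consist of real functions or real vector fields, according to context, and elements of $L^2(B)$ are extended by zero. For $y\in\R^3$ we write $y=(y',y_3)$, $\rho=|y'|$, $r=|y|$ and $\hat y=y/r$. The trace norm and the Hilbert--Schmidt norm are $\|\cdot\|_1$ and $\|\cdot\|_{\mathrm{HS}}$. A \emph{box} is a product of three compact intervals of positive length. The value of $C$ may change between occurrences.

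\section{The Maxwell operator at imaginary frequency.}

\subsection{The kernel.}
Let $g_\kappa(y)=e^{-\kappa r}/4\pi r$. By \eqref{eq:symbol}, $\Gamma_\kappa$ is convolution with the distribution $(\kappa^2I-\nabla\nabla^t)g_\kappa$. For $y\neq0$ this gives
\begin{equation}\label{eq:kernel}
\Gamma_\kappa(y)=\frac{u(\kappa r)(I-\hat y\hat y^t)+v(\kappa r)\hat y\hat y^t}{4\pi r^3},\qquad
\begin{aligned}u(s)&=(1+s+s^2)e^{-s},\\ v(s)&=-2(1+s)e^{-s}.\end{aligned}
\end{equation}
In particular $\Gamma_{s/R}(Ry)=R^{-3}\Gamma_s(y)$. From $\int_0^\infty s^je^{-2s}\der s=j!/2^{j+1}$ we obtain
\begin{equation}\label{eq:integrals}
\int_0^\infty u^2\,\der s=\frac{13}4,\qquad\int_0^\infty uv\,\der s=-\frac{15}4,\qquad\int_0^\infty v^2\,\der s=5.
\end{equation}
By dominated convergence $\Gamma_\kappa$ is strongly continuous in $\kappa\in[0,\infty)$. Hence, for both kinds of probe, $S_\kappa$ is uniformly bounded and strongly continuous.

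\subsection{Layered fields.}
On fields that vary rapidly in one direction only, $\Gamma_\kappa$ acts as the projection onto that direction. We will apply this to both thin shells and laminates.

\begin{lemma}\label{lem:layer}
Let $O\subset\R^3$ be open and bounded, let $\psi\in C^\infty(O)$ have no critical points, and put $n=\nabla\psi/|\nabla\psi|$. Let $\theta_j=\vartheta_j\circ\psi$, where each $\vartheta_j$ is a bounded Borel function, and assume that $\theta_j\to0$ weakly in $L^2(O)$. Then for every $V\in C_c^\infty(O;\R^3)$ and every $\kappa\geq0$,
\[
\Gamma_\kappa(\theta_jV)-\theta_jnn^tV\to0\quad\text{in }L^2(\R^3).
\]
\end{lemma}

\begin{proof}
Write $V=V'+V''$ with $V''=nn^tV$. Since $\nabla\psi\cdot V'=0$ and $\nabla\psi\times V''=0$, mollifying $\vartheta_j$ shows that
\[
\dv(\theta_jV')=\theta_j\dv V',\qquad\curl(\theta_jV'')=\theta_j\curl V''
\]
as distributions. Both sequences are bounded in $L^2$. The symbol satisfies
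\[
|\widehat\Gamma_\kappa(\xi)b|\leq\frac{\kappa^2|b|}{|\xi|^2}+\frac{|\xi\cdot b|}{|\xi|},\qquad|(I-\widehat\Gamma_\kappa(\xi))b|\leq\frac{|\xi\times b|}{|\xi|}.
\]
Thus the parts of $\Gamma_\kappa(\theta_jV')$ and $(1-\Gamma_\kappa)(\theta_jV'')$ with $|\xi|>R\geq1$ have norm at most $C/R$, uniformly in $j$. The Fourier transforms of $\theta_jV'$ and $\theta_jV''$ are uniformly bounded and tend to zero pointwise. Hence the parts with $|\xi|\leq R$ tend to zero for each $R$.
\end{proof}

\section{The determinant for dilute bodies.}

We consider matrices of the form
\begin{equation}\label{eq:P}
P_\kappa(n)=p(\kappa)I-q(\kappa)nn^t,\qquad n\in\mathbb S^2,
\end{equation}
where $p,q$ are bounded and continuous on $[0,\infty)$, $P_0(n)$ is positive definite, and $q(0)\neq0$.

\begin{definition}\label{def:dilute}
Let $Q\subset\Hm$ be a box and $\nu$ a finite positive measure on $Q\times\mathbb S^2$. A family of bodies $B_t\subset Q$, defined for small $t>0$, is \emph{dilute} with data $(P,\nu)$ if the following hold for $\lambda_\tau$-almost every $\kappa$.
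\begin{enumerate}
\item For every smooth vector field $E$ on $\Hm$,
\[
\lim_{t\to0}t^{-1}\langle E,T_{B_t}E\rangle=\int E(y)\cdot P_\kappa(n)E(y)\,\der\nu(y,n).
\]
\item If $E=\kappa^2G-\nabla\dv G$ with $G$ smooth on $\Hm$, then
\[
\langle E,T_{B_t}E\rangle\leq Ct(1+\kappa)^4\|G\|_{C^2(Q)}^2,
\]
where $C$ is independent of $t$, $\kappa$ and $G$.
\end{enumerate}
\end{definition}

\subsection{Thin shells.}
Let $\rho_0>0$ and let $H<0$ be a smooth function on $\R^2$. Let $w$ be a bounded, smooth and positive function on the disc $\{|y'|<\rho_0\}$. Define
\begin{equation}\label{eq:shell}
B_t=\{y\mid|y'|<\rho_0,\ |y_3-H(y')|<tw(y')\}.
\end{equation}

\begin{lemma}\label{lem:shell}
If $\chi$ is a dielectric, then the family \eqref{eq:shell} is dilute, with $p=\chi$ and $q=\chi^2/(1+\chi)$. The measure $\nu$ is the image of $2w(y')\der y'$ under the map that sends $y'$ to the point $(y',H(y'))$ and the upward unit normal of the graph of $H$ at that point.
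\end{lemma}

\begin{proof}
Choose $Q$ to contain the graph of $H$ over the closed disc in its interior. Property (2) follows from $T_{B_t}\leq\chi$ and $|B_t|=2t\int w$.

For (1), let $O$ be the set of interior points of $Q$ with $|y'|<\rho_0$. Put $\psi=(y_3-H)/w$, $n=\nabla\psi/|\nabla\psi|$ and $\theta_t=t^{-1/2}1_{\{|\psi|<t\}}=t^{-1/2}1_{B_t}$. The functions $\theta_t$ are bounded in $L^2$ and tend to zero in $L^1$, so they tend to zero weakly in $L^2$. Note that $(\chi^{-1}+nn^t)P_\kappa(n)=I$. We apply Lemma \ref{lem:layer} to $V=\eta P_\kappa(n)E$, where $\eta\in C_c^\infty(O)$ and $0\leq\eta\leq1$. This gives
\[
\limsup_{t\to0}\|(\chi^{-1}+\Gamma_\kappa)(\theta_tP_\kappa(n)E)-\theta_tE\|^2\leq C\limsup_{t\to0}\|(1-\eta)\theta_t\|^2=C\int(1-\eta)^2\,\der\nu,
\]
with $C$ independent of $\eta$. The right side can be made arbitrarily small, so the left side is zero. Restricting to $B_t$ and applying $T_{B_t}$ yields $T_{B_t}(\theta_tE)=\theta_tP_\kappa(n)E+o(1)$ in $L^2$. Therefore
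\[
t^{-1}\langle E,T_{B_t}E\rangle=t^{-1}\int_{B_t}E\cdot P_\kappa(n)E\,\der y+o(1).
\]
Substitute $y_3=H+tws$ with $|s|<1$ and use dominated convergence.
\end{proof}

\subsection{The leading term of the energy.}
For $y\in\Hm$ define a symmetric matrix $W_\kappa(y)$ and a smooth function $k$ by
\begin{align}
b\cdot W_\kappa(y)b'&=\langle\Gamma_\kappa(y-\cdot)b,S_\kappa\Gamma_\kappa(y-\cdot)b'\rangle_{L^2(\mu)},\label{eq:W}\\
k(y,n)&=\int\tr\bigl(P_\kappa(n)W_\kappa(y)\bigr)\,\der\lambda_\tau(\kappa).\notag
\end{align}

\begin{proposition}\label{prop:dilute}
Let $B_t$ be dilute. Then $\En_{B_t}$ is smooth on $[0,L]$ for small $t$, and for every $m$,
\[
t^{-1}\En_{B_t}(z)\to-\int k(y-ze,n)\,\der\nu(y,n)\quad\text{in }C^m([0,L]).
\]
\end{proposition}

\begin{proof}
Let $(\phi_i)$ be an orthonormal basis of $L^2(\mu)$, and put
\[
G_i(y)=\int g_\kappa(y-x)(S_\kappa^{1/2}\phi_i)(x)\,\der\mu(x),\qquad E_i=\kappa^2G_i-\nabla\dv G_i.
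\]
Then $U_zS_\kappa^{1/2}\phi_i=E_i(\cdot-ze)$. Parseval's identity gives
\[
\sum_iE_i(y)E_i(y)^t=W_\kappa(y),\qquad\sum_i|\partial^\beta G_i(y)|^2\leq3\|S_\kappa\|\int|\partial^\beta g_\kappa(y-x)|^2\,\der\mu(x).
\]
The box $Q'=Q-[0,L]e$ has a distance $\delta>0$ from $\{x_3\geq0\}$. By the Sobolev embedding $H^{j+2}(Q')\subset C^j(Q')$,
\begin{equation}\label{eq:sum}
\sum_i\|G_i\|_{C^j(Q')}^2\leq C_j(1+\kappa)^{2j+4}e^{-2\delta\kappa}.
\end{equation}

Write $X=Z^*Z$ with $Z=T_{B_t}^{1/2}U_zS_\kappa^{1/2}$. Property (2) and \eqref{eq:sum} give $\|\partial_z^jZ\|_{\mathrm{HS}}^2\leq C_jte^{-\delta\kappa}$, and hence
\begin{equation}\label{eq:tracenorm}
\|\partial_z^jX\|_1\leq C_jte^{-\delta\kappa},\qquad j\geq0,\quad z\in[0,L].
\end{equation}
For small $t$ we have $\|X\|_1\leq\frac12$, so $\log\det(1-X)=-\sum_{l\geq1}l^{-1}\tr X^l$, and the series can be differentiated term by term. For both kinds of probe it follows that
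\[
|\partial_z^j\Xi|\leq C_jte^{-\delta\kappa},\qquad|\Xi+\tr X|\leq Ct^2e^{-\delta\kappa}.
\]
In particular $t^{-1}\En_{B_t}$ is bounded in every $C^j([0,L])$.

Property (1), with dominated convergence in $i$ justified by (2) and \eqref{eq:sum}, gives
\[
t^{-1}\tr X=\sum_it^{-1}\langle E_i(\cdot-ze),T_{B_t}E_i(\cdot-ze)\rangle\to\int\tr\bigl(P_\kappa(n)W_\kappa(y-ze)\bigr)\,\der\nu.
\]
By \eqref{eq:tracenorm} we may integrate this limit against $\lambda_\tau$. This proves convergence for each $z$. The Arzel\`a--Ascoli theorem gives convergence in $C^m$.
\end{proof}

\section{The far field of a ring.}

The basic element of our construction is a ring of radius $\rho$ at height $h<0$, cut from a surface of revolution of slope $\sigma\in\R$. Let $n_\sigma=(-\sigma,0,1)/\sqrt{1+\sigma^2}$, and let $\mathcal R_\gamma$ be the rotation by $\gamma$ about the $x_3$-axis. Put
\begin{equation}\label{eq:K}
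K(\rho,h,\sigma)=\frac1{2\pi}\int_0^{2\pi}k\bigl(\mathcal R_\gamma(\rho,0,h),\mathcal R_\gamma n_\sigma\bigr)\,\der\gamma.
\end{equation}
Let $\bar a=\operatorname{diag}(a_\parallel,a_\parallel,a_\perp)$. For $y\neq0$ define
\[
M(y)=\begin{cases}\dfrac1{2\pi}\displaystyle\int_0^\infty\Gamma_s(y)\bar a\Gamma_s(y)\,\der s,&\tau=0,\\[2ex]\dfrac\tau2\,\Gamma_0(y)\bar a\Gamma_0(y),&\tau>0,\end{cases}
\qquad\Phi(\rho,h,\sigma)=\tr\bigl(P_0(n_\sigma)M(\rho,0,h)\bigr).
\]
The function $M$ is smooth on $\R^3\setminus\{0\}$ and homogeneous of degree $-\ell$, where $\ell=7$ for $\tau=0$ and $\ell=6$ for $\tau>0$.

\begin{lemma}\label{lem:far}
For every $j\geq0$ and $\sigma\in\R$, locally uniformly in $h<0$,
\[
\lim_{R\to\infty}R^{\ell+j}(\partial_h^jK)(R,Rh,\sigma)=\partial_h^j\Phi(1,h,\sigma).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:W} and the scaling of the kernel,
\[
b\cdot R^6W_{s/R}(Ry)b'=\langle\Gamma_s(y-\cdot/R)b,S_{s/R}\Gamma_s(y-\cdot/R)b'\rangle_{L^2(\mu)}.
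\]
For fixed $s\geq0$ this tends to $b\cdot\Gamma_s(y)a\Gamma_s(y)b'$, with all $y$-derivatives, uniformly on compact subsets of $\Hm$. Here we use the strong continuity of $S_\kappa$ at zero. On the support of $\mu$ we have $|y-x/R|\geq|y_3|$. Hence, on such a compact set, each derivative is bounded by $Ce^{-cs}$ with $c>0$, uniformly in $R$.

If $\tau=0$, substitute $\kappa=s/R$ in the definition of $k$ and use dominated convergence. If $\tau>0$, the same bound shows that the nonzero frequencies contribute $O(e^{-c'R})$ for some $c'>0$, so only $\kappa=0$ remains. Finally, $\Gamma_s$ and $P_0$ are covariant under rotations. The average in \eqref{eq:K} therefore replaces $a$ by the average of $\mathcal R_\gamma^ta\mathcal R_\gamma$, which is $\bar a$.
\end{proof}

\begin{lemma}\label{lem:sign}
Assume \eqref{eq:nondeg}. For every $j\geq1$ the function $(h,\sigma)\mapsto\partial_h^j\Phi(1,h,\sigma)$ takes both positive and negative values on $(-\infty,0)\times\R$.
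\end{lemma}

\begin{proof}
The reflection $\operatorname{diag}(1,1,-1)$ commutes with $\bar a$. Hence the diagonal entries of $M(1,0,h)$ are even in $h$, and so is $\varphi(h)=\Phi(1,h,0)$. Moreover $\varphi>0$, since $P_0$ is positive definite, $\Gamma_s(y)$ is invertible, and $\bar a\geq0$ is nonzero. By homogeneity $\varphi^{(i)}(h)=O(|h|^{-\ell-i})$ as $h\to-\infty$. In particular $\varphi$ is not a polynomial on $(-\infty,0)$, so none of its derivatives vanishes identically there.

The odd derivatives of $\varphi$ vanish at zero. Therefore
\begin{align*}
\int_{-\infty}^0\varphi^{(j)}(h)\,\der h&=\varphi^{(j-1)}(0)=0&&\text{for even }j\geq2,\\
\int_{-\infty}^0h\,\varphi^{(j)}(h)\,\der h&=-\varphi^{(j-2)}(0)=0&&\text{for odd }j\geq3.
\end{align*}
This proves the claim for $j\geq2$. For $j=1$ a positive value exists because $\int_{-\infty}^0\varphi'=\varphi(0)>0$.

The negative value for $j=1$ is the one that produces repulsion, and it requires $\sigma\neq0$. At $y=(1,0,h)$, formula \eqref{eq:kernel} gives
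\[
4\pi(\Gamma_s)_{11}=v+O(h^2),\qquad4\pi(\Gamma_s)_{33}=u+O(h^2),\qquad4\pi(\Gamma_s)_{13}=(v-u)h+O(h^3),
\]
where $u=u(s)$ and $v=v(s)$. Thus
\[
16\pi^2\,\partial_h(\Gamma_s\bar a\Gamma_s)_{13}\big|_{h=0}=(v-u)(a_\parallel v+a_\perp u).
\]
At $s=0$ this equals $3(2a_\parallel-a_\perp)$. By \eqref{eq:integrals} its integral over $s>0$ equals $\frac{35}4a_\parallel-7a_\perp$. Condition \eqref{eq:nondeg} therefore says exactly that $\partial_3M_{13}(1,0,0)\neq0$. Since the diagonal entries of $M$ are even in $h$, \eqref{eq:P} gives
\[
\partial_h\Phi(1,0,\sigma)=\frac{2\sigma q(0)}{1+\sigma^2}\,\partial_3M_{13}(1,0,0).
\]
This is negative for one of $\sigma=\pm1$. By continuity $\partial_h\Phi(1,h,\sigma)$ remains negative for small $h<0$.
\end{proof}

The force profile of a ring is the function
\[
f_{\rho,h,\sigma}(z)=\partial_zK(\rho,h-z,\sigma),\qquad z\in[0,L].
\]
As an element of $C^m([0,L])$ it depends continuously on $\rho\geq0$, $h<0$ and $\sigma\in\R$.

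\begin{proposition}\label{prop:cone}
Assume \eqref{eq:nondeg}. The finite sums $\sum_ic_if_{\rho_i,h_i,\sigma_i}$ with $c_i>0$, $h_i<0$ and pairwise distinct $\rho_i>0$ are dense in $C^m([0,L])$.
\end{proposition}

\begin{proof}
By continuity, the requirement that the radii be distinct does not affect the closure $\mathcal C$ of this set. Thus $\mathcal C$ is a closed convex cone. We show by induction that it contains all polynomials, which suffices.

Let $j\geq0$ and suppose that $\mathcal C$ contains all polynomials of degree less than $j$. For $j=0$ this only means $0\in\mathcal C$. Fix $h<0$ and $\sigma$, and let $f_R=f_{R,Rh,\sigma}$. By Lemma \ref{lem:far}, for every $i\geq0$,
\[
f_R^{(i)}(z)=R^{-\ell-i-1}\bigl((-\partial_h)^{i+1}\Phi(1,h,\sigma)+o(1)\bigr)
\]
uniformly on $[0,L]$. Let $\Pi_R$ be the Taylor polynomial of $f_R$ at zero of degree $j-1$, with $\Pi_R=0$ if $j=0$. By hypothesis $-\Pi_R\in\mathcal C$, so $R^{\ell+j+1}(f_R-\Pi_R)\in\mathcal C$. The derivatives of this function of order less than $j$ vanish at zero. Its $j$-th derivative tends uniformly to a constant, and its higher derivatives tend uniformly to zero. Hence it converges in $C^m$ to
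\[
(-\partial_h)^{j+1}\Phi(1,h,\sigma)\,\frac{z^j}{j!}.
\]
By Lemma \ref{lem:sign}, both $z^j$ and $-z^j$ belong to $\mathcal C$.
\end{proof}

\section{Expansion for weak dielectrics.}\label{sec:weak}

In this section we work in the setting of Theorem \ref{thm:order}. By linearity we may take $\alpha=1$. Let $E_j(y)$, $j=1,2,3$, be the columns of $\Gamma_\kappa(y)$, and let $E_j'=-\partial_3E_j$. Then \eqref{eq:energy} gives
\begin{equation}\label{eq:force}
\Fo_B(0)=\frac1\pi\int_0^\infty\sum_j\langle E_j',T_BE_j\rangle\,\der\kappa.
\end{equation}
By \eqref{eq:kernel} and \eqref{eq:integrals}, the matrix $M$ is now the one found by Craig and Power,
\begin{equation}\label{eq:M}
M(y)=\frac1{2\pi}\int_0^\infty\sum_jE_jE_j^t\,\der\kappa=c_0\,\frac{13I+7\hat y\hat y^t}{r^7},\qquad c_0=\frac1{128\pi^3}.
\end{equation}
Define
\[
J(B)=\int_Br^{-8}\,\der y,\qquad\mathcal Q_l(B)=\frac1\pi\int_0^\infty\sum_j\langle E_j',\Gamma_B^{\,l}E_j\rangle_{L^2(B)}\,\der\kappa.
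\]
The point of the next lemma is that all error terms are controlled by $J(B)$, however irregular or spread out $B$ may be.

\begin{lemma}\label{lem:born}
There are absolute constants $C,\chi_1>0$ such that, for $\chi\leq\chi_1$ and all bounded measurable $B$ with $\overline B\subset\Hm$,
\[
\Bigl|\Fo_B(0)+322c_0\chi\int_B\frac{|y_3|}{r^9}\,\der y+\chi^2\mathcal Q_1(B)\Bigr|\leq C\chi^3J(B),\qquad|\mathcal Q_1(B)|\leq CJ(B).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:weight} we have $\|r^{-1/2}\Gamma_Br^{1/2}\|\leq C_0$ with an absolute constant $C_0\geq1$. Hence
\begin{equation}\label{eq:weighted}
|\langle E_j',\Gamma_B^{\,l}E_j\rangle|\leq C_0^l\,\|r^{1/2}E_j'\|_{L^2(B)}\|r^{-1/2}E_j\|_{L^2(B)}.
\end{equation}
From \eqref{eq:kernel} we obtain $\int_0^\infty|E_j|^2\der\kappa\leq Cr^{-7}$ and $\int_0^\infty|E_j'|^2\der\kappa\leq Cr^{-9}$. The Cauchy--Schwarz inequality in $\kappa$ now gives $|\mathcal Q_l(B)|\leq CC_0^lJ(B)$. For $\chi\leq1/(2C_0)$ we may therefore insert the Neumann series of $T_B$ in \eqref{eq:force} and obtain
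\[
\Fo_B(0)=\sum_{l\geq0}(-1)^l\chi^{l+1}\mathcal Q_l(B).
\]
By \eqref{eq:M}, $\mathcal Q_0(B)=-\int_B\partial_3\tr M=-322c_0\int_B|y_3|r^{-9}$.
\end{proof}

Next we compute the second order term for a fine conical laminate. Let
\[
\Omega=\{R<\rho<2R,\ -2d<y_3<-d\},\qquad\psi=\rho+y_3,\qquad n=\nabla\psi/\sqrt2.
\]
For $0<\beta<1$ and $N\in\mathbb N$ let $B_N=\{y\in\Omega\mid N\psi(y)\in\mathbb Z+(0,\beta)\}$.

\begin{lemma}\label{lem:laminate}
As $N\to\infty$, $1_{B_N}\to\beta1_\Omega$ weakly, and
\[
\mathcal Q_1(B_N)\to\beta^2\mathcal Q_1(\Omega)-\beta(1-\beta)\int_\Omega n\cdot(\partial_3M)n\,\der y.
\]
\end{lemma}

\begin{proof}
On $\Omega$ write $1_{B_N}=\beta+\theta_N$. Then $\theta_N$ is a periodic function of $N\psi$, and $\theta_N\to0$ and $\theta_N^2\to\beta(1-\beta)$ weakly. Since $|\theta_N|\leq1$, the conclusion of Lemma \ref{lem:layer} extends by density to all $V\in L^2(\Omega)$. We expand
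\[
\langle E_j',\Gamma_{B_N}E_j\rangle=\langle(\beta+\theta_N)E_j',\Gamma_\Omega(\beta+\theta_N)E_j\rangle.
\]
The two mixed terms tend to zero by weak convergence, so the limit is
\[
\beta^2\langle E_j',\Gamma_\Omega E_j\rangle+\beta(1-\beta)\int_\Omega(n\cdot E_j')(n\cdot E_j)\,\der y.
\]
We sum over $j$ and integrate in $\kappa$. The right side of \eqref{eq:weighted}, with $B=\Omega$, is an integrable majorant. The result follows from the first equality in \eqref{eq:M}.
\end{proof}

\begin{rem}\label{rem:bound}
In this notation the upper bound of \cite{VMCR} reads
\[
\frac1{2\pi}\int_0^\infty\sum_j\Bigl(\langle E_j',TE_j\rangle+\langle E_j,TE_j\rangle^{1/2}\langle E_j',TE_j'\rangle^{1/2}\Bigr)\,\der\kappa,
\]
where $T$ is the scattering operator of the filled half-space $\{x_3\leq-d\}$. We have $\|T-\chi\|\leq\chi^2$, and $E_j'$ is not a constant multiple of $E_j$. By the strict Cauchy--Schwarz inequality and scaling, the bound is asymptotic to a positive multiple of $\chi d^{-5}$ as $\chi\to0$.
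\end{rem}

\section{Proof of main theorems.}

\begin{proof}[Proof of Theorem \ref{thm:universal}]
Take $P$ as in Lemma \ref{lem:shell}. By Proposition \ref{prop:cone} there is a sum $\sum_ic_if_{\rho_i,h_i,\sigma_i}$ within $\epsilon/3$ of $f$ in $C^m([0,L])$. Since the radii are distinct and positive, there is a smooth, even, negative function $H$ on $\R$ with $H(\rho_i)=h_i$ and $H'(\rho_i)=\sigma_i$. Fix $\rho_0>\max_i\rho_i$ and put
\[
w(\rho)=w_0(\rho)\sqrt{\rho_0^2-\rho^2},
\]
where $w_0$ is smooth, even and positive on $\R$. We can choose $w_0$ so that the measure $4\pi\rho\,w(\rho)\der\rho$ on $[0,\rho_0]$ is as close as we like to $\sum_ic_i\delta_{\rho_i}$ in the weak topology. In particular we can arrange that
\[
\tilde f=4\pi\int_0^{\rho_0}f_{\rho,H(\rho),H'(\rho)}\,w(\rho)\rho\,\der\rho
\]
lies within $2\epsilon/3$ of $f$.

Let $B_t$ be the shell \eqref{eq:shell} defined by the radial functions $H$ and $w$. By Lemma \ref{lem:shell} and Proposition \ref{prop:dilute}, $t^{-1}\Fo_{B_t}\to\tilde f$ in $C^m([0,L])$. Thus $B=B_t$ satisfies the required estimate for all sufficiently small $t$. It is a solid of revolution, and it is the image of the ball of radius $\rho_0$ under the diffeomorphism
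\[
(y',y_3)\mapsto\bigl(y',H(|y'|)+tw_0(|y'|)y_3\bigr)
\]
of $\R^3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:order}]
Let $\alpha=1$. By Lemma \ref{lem:born} there is an absolute constant $C_1$ such that
\[
\Fo_B(0)\leq322c_0\chi\int_B\Bigl(C_1\chi-\frac{|y_3|}r\Bigr)r^{-8}\,\der y.
\]
This proves the assertion about the cone, for any $C>C_1$. In the half-space $\{y_3\leq-d\}$ the integrand is positive only where $d\leq|y_3|<C_1\chi r$. This set lies in $\{r>d/(C_1\chi)\}$, and it meets the sphere of radius $r$ in a set of area at most $2\pi C_1\chi r^2$. Consequently
\[
\Fo_B(0)\leq C\chi^3\int_{d/(C_1\chi)}^\infty r^{-6}\,\der r\leq C\chi^8d^{-5}.
\]

For the lower bound we use the laminates $B_N$ with $R=\Lambda d/\chi$, where $\Lambda\geq1$ will be fixed below. On $\Omega$ we have $|y_3|/r\leq2\chi/\Lambda$. The vector $n$ does not depend on $y_3$, and $(\hat y\cdot n)^2=\frac12+\rho y_3/r^2$. Hence \eqref{eq:M} gives
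\[
n\cdot(\partial_3M)n=7c_0r^{-8}\bigl(1+O(|y_3|/r)\bigr).
\]
Combining Lemmas \ref{lem:born} and \ref{lem:laminate}, we obtain
\[
\liminf_{N\to\infty}\Fo_{B_N}(0)\geq\beta\chi^2J(\Omega)\bigl(7c_0-C(\Lambda^{-1}+\beta+\chi)\bigr)
\]
with an absolute constant $C$. Fix $\Lambda$ large and $\beta,\chi_0$ small, so that the last factor is at least $c_0$ for $\chi\leq\chi_0\leq1$. Since $R\geq d$, we have $r\leq4R$ on $\Omega$. Therefore
\[
J(\Omega)\geq3\pi R^2d\,(4R)^{-8}=3\pi\,4^{-8}\Lambda^{-6}\chi^6d^{-5},
\]
and the lower bound follows.
\end{proof}

\section{The case of metals.}

For a metal the matrix $P_\kappa$ of Lemma \ref{lem:shell} is unbounded near $\kappa=0$. We replace the shell by small spheroids. Fix the shape of a non-spherical spheroid of volume one, and let $D(n)$ be its copy with centre zero and axis $n$. We use the classical fact that a uniformly polarized ellipsoid has a uniform interior field \cite[\S\S4, 8]{LL}. For every constant vector $b$,
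\begin{equation}\label{eq:depol}
\Gamma_0(1_{D(n)}b)=\mathcal N(n)b\quad\text{on }D(n),\qquad\mathcal N(n)=N_1(I-nn^t)+N_2nn^t,
\end{equation}
where the depolarization factors $N_1,N_2$ are positive and distinct. Put $\chi(0)^{-1}=0$. Then
\[
P_\kappa(n)=(\chi(\kappa)^{-1}+\mathcal N(n))^{-1}
\]
has the form \eqref{eq:P} and all the properties required there.

\begin{lemma}\label{lem:spheroid}
Let $\tau=0$ and let $\chi$ be a metal. Given finitely many distinct points $y_i\in\Hm$, unit vectors $n_i$ and numbers $c_i>0$, let $B_{t,i}=y_i+(tc_i)^{1/3}D(n_i)$. Then $B_t=\bigcup_iB_{t,i}$ is dilute, with $P$ as above and $\nu=\sum_ic_i\delta_{(y_i,n_i)}$.
\end{lemma}

\begin{proof}
Choose $Q$ to contain the points $y_i$ in its interior. Fix $\kappa>0$ and put $V_{t,i}=t^{-1/2}1_{B_{t,i}}P_\kappa(n_i)E(y_i)$. Rescaling $B_{t,i}$ to $D(n_i)$ turns $\Gamma_\kappa$ into $\Gamma_{\kappa(tc_i)^{1/3}}$, which tends strongly to $\Gamma_0$. By \eqref{eq:depol},
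\[
(\chi^{-1}+\Gamma_\kappa)V_{t,i}=t^{-1/2}E+o(1)\quad\text{in }L^2(B_{t,i}).
\]
On the other spheroids $\Gamma_\kappa V_{t,i}$ has norm $O(t)$, since the kernel is bounded there. As $\|T_{B_t}\|\leq\chi(\kappa)$, it follows that $T_{B_t}(t^{-1/2}E)=\sum_iV_{t,i}+o(1)$. This proves property (1) of Definition \ref{def:dilute}.

For (2) it suffices to treat $\kappa^2G$ and $\nabla\dv G$ separately, because $T_{B_t}\geq0$. The first field contributes at most $\kappa^4\chi(\kappa)|B_t|\|G\|_{C^0(Q)}^2$, and $\kappa^4\chi(\kappa)\leq C(1+\kappa)^4$. For the second, put
\[
\varphi(y)=\sum_i\eta\bigl(t^{-1/3}(y-y_i)\bigr)\bigl(\dv G(y)-\dv G(y_i)\bigr),
\]
where $\eta\in C_c^\infty(\R^3)$ equals one on all the sets $c_i^{1/3}D(n_i)$. For small $t$ we have $\nabla\varphi=\nabla\dv G$ on $B_t$ and $\|\nabla\varphi\|^2\leq Ct\|G\|_{C^2(Q)}^2$. Since $\Gamma_\kappa\nabla\varphi=\nabla\varphi$ and $\Gamma_\kappa\geq0$,
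\[
\langle\nabla\varphi,T_{B_t}\nabla\varphi\rangle=\sup_{V\in L^2(B_t)}\Bigl(2\langle V,\Gamma_\kappa\nabla\varphi\rangle-\langle V,\Gamma_\kappa V\rangle-\chi^{-1}\|V\|^2\Bigr)\leq\|\nabla\varphi\|^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:metal}]
Approximate $f$ by a finite sum as in Proposition \ref{prop:cone}, using the present $P$. Replace the integral in \eqref{eq:K} by a Riemann sum over a large even number of equally spaced angles. These sums converge with all derivatives in $z$. This gives an atomic measure $\nu$, carried by distinct points and invariant under the rotation by $\pi$, such that $\int\partial_zk(y-ze,n)\,\der\nu$ is within $\epsilon/2$ of $f$. Now apply Lemma \ref{lem:spheroid} and Proposition \ref{prop:dilute}.
\end{proof}

\section{Computations for a conical band.}

A single narrow band of a cone already repels an isotropic atom. We make this explicit in the dispersionless model of Theorem \ref{thm:order}, now for arbitrary $\chi>0$. By Lemma \ref{lem:shell} and \eqref{eq:M},
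\[
k(y,n)=\frac{c_0\alpha\chi}{1+\chi}\cdot\frac{b_1-b_2(\hat y\cdot n)^2}{r^7},\qquad b_1=46+33\chi,\quad b_2=7\chi.
\]
Write $y=r(\cos\phi,0,-\sin\phi)$, so that $\phi\in(0,\pi/2)$ is the angle below the horizontal at which the atom sees the band. Write $n=(\cos\phi_n,0,-\sin\phi_n)$ and $\omega=\phi-\phi_n$. Raising the atom acts as $\sin\phi\,\partial_r+r^{-1}\cos\phi\,\partial_\phi$. In the thin limit, the force per unit volume of the band is therefore
\[
\frac{c_0\alpha\chi}{(1+\chi)r^8}\Bigl(b_2\cos\phi\sin2\omega-7(b_1-b_2\cos^2\omega)\sin\phi\Bigr).
\]
The maximum of $\sin2\omega/(b_1-b_2\cos^2\omega)$ is $(b_1(b_1-b_2))^{-1/2}$. It is attained at $\tan\omega=(1-b_2/b_1)^{1/2}$, so the best tilt is close to $45^\circ$. Hence the force per unit volume is positive for some tilt if and only if
\[
\tan\phi<\frac{\chi}{\sqrt{(46+33\chi)(46+26\chi)}}.
\]
For small $\chi$ this threshold is asymptotic to $\chi/46$. Thus the cone in Theorem \ref{thm:order} is optimal up to the value of the constant.

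\appendix
\section{A weighted estimate.}

The following is a uniform version of a special case of Stein's theorem on singular integrals with power weights \cite{Stein}, and the proof is his.

\begin{lemma}\label{lem:weight}
There is an absolute constant $C_0$ such that $\|r^{-1/2}\Gamma_Br^{1/2}\|\leq C_0$ for all $\kappa\geq0$ and all bounded measurable $B$ with $0\notin\overline B$.
\end{lemma}

\begin{proof}
The operator $\Gamma_\kappa$ is the sum of $\frac13I$ and the principal value integral with kernel \eqref{eq:kernel}. Since $u$ and $v$ are bounded, $|\Gamma_\kappa(y)|\leq C|y|^{-3}$ uniformly in $\kappa$. Hence $r^{-1/2}\Gamma_Br^{1/2}-\Gamma_B$ is an integral operator whose kernel is bounded by a constant times
\[
\bigl||x|^{1/2}|y|^{-1/2}-1\bigr|\,|x-y|^{-3}.
\]
This function is rotation invariant and homogeneous of degree $-3$. The Schur test on $\R^3$ with the weight $|x|^{-3/2}$ therefore reduces to the finiteness of
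\[
\int_{\R^3}\bigl||x|^{\pm1/2}-1\bigr|\,|x-e|^{-3}|x|^{-3/2}\,\der x.
\]
Both integrands are $O(|x|^{-2})$ near zero, $O(|x-e|^{-2})$ near $e$, and $O(|x|^{-4})$ at infinity. Together with $\|\Gamma_B\|\leq1$ this proves the lemma.
\end{proof}

\end{document}
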